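\documentclass[twocolumn,letterpaper,aps,prc,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\snn}{\ensuremath{\sqrt{s_{\mathrm{NN}}}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{On the maximal entropy and hadron multiplicity of a boost-invariant fireball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that the slow rise of multiplicity with energy in heavy-ion collisions reflects an upper limit on entropy production. We prove such limits for boost-invariant matter obeying classical energy conditions, with arbitrary transverse flow and arbitrary dissipation. For conformal matter with initial energy $E_0$ per unit rapidity and rms radius $R$, the largest entropy at proper time $\tau$ grows as $(E_0^3R^2\tau)^{1/4}$ at first, and only as $(E_0R)^{3/4}\ln^{1/4}(\tau/R)$ later. We determine it exactly for $\tau\le1.13R$ and for $\tau\to\infty$, and to within 4.2\% at all times. For classical fields we obtain the maximal mean rate of entropy production and show that it cannot be sustained. Transverse expansion supplies further powers of $\tau$ only through the trace anomaly. If the anomaly falls off at high density as in an asymptotically free theory, the final hadron multiplicity is $O(E_0^{3/4}\ln^{1/4}E_0)$, whatever the lifetime of the fireball. The exponent $3/4$ is optimal under these assumptions.
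\end{abstract}

\maketitle

\section{Limit on entropy production in a fireball of finite size}

In central nucleus-nucleus collisions the midrapidity density of charged particles per participant pair rises as $s_{\rm NN}^{0.155\pm0.003}$, up to $\snn=5.36$~TeV \cite{ALICE}. Ploskon and Veselsky \cite{PV} described this trend by $\snn^{1/3}$. They took it as a sign that entropy is produced at a maximal, constant rate in an effectively one-dimensional phase space, and left open whether a general law is responsible. The standard link between deposited energy and entropy is now the attractor formula of Ref.~\cite{GMS}. It requires a known viscosity, equilibration before transverse expansion sets in, and little dissipation afterwards. We derive limits that require none of these.

We use the metric $\dd\tau^2-\dd\mathbf{x}^2-\tau^2\dd\eta_s^2$, with $r=|\mathbf{x}|$ and unit vectors $n=\partial_\tau$ and $\hat z=\tau^{-1}\partial_{\eta_s}$. Extensive quantities are per unit rapidity, and causal or timelike vectors are future directed. We write $T(U,V)=T^{\mu\nu}U_\mu V_\nu$, $q^\mu=T^{\tau\mu}$, $P_L=T(\hat z,\hat z)$, $\Theta=T^\mu{}_\mu$ and $\Theta_+=\max(\Theta,0)$. Our assumptions are the following.

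(A) The stress tensor is boost invariant \cite{Bjorken} and conserved for $\tau>0$, with discontinuities allowed. It obeys the dominant energy condition: $T(U,V)\ge0$ for causal $U,V$.

(B) Pressures are non-negative: $T(U,U)\ge0$ for all $U$.

(C) The entropy density $\sigma$ on a surface of constant $\tau$ satisfies, for every timelike $\beta$,
\begin{equation}
\sigma\le\beta\cdot q+\frac a3\,\frac{\beta^\tau}{|\beta|^4}.
\label{gibbs}
\end{equation}

The energy conditions in (A) and (B) hold for any gas described by a Boltzmann equation, whatever its collision term. Condition (C) is the Gibbs variational inequality for matter whose equilibrium pressure at zero chemical potential is at most $aT^4/3$. An ideal fluid with that pressure saturates it at $\beta^\mu=u^\mu/T$. The lattice pressure of (2+1)-flavor QCD \cite{HotQCD} lies below the ideal-gas value, which gives $a=47.5\pi^2/30\approx15.6$. No symmetry in the transverse plane is assumed.

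The initial state enters through its energy and rms radius,
\begin{equation}
\{E_0,\;E_0R^2\}=\lim_{\tau\to0}\tau\!\int\!\dd^2x\,\{1,\;r^2\}\,T^{\tau\tau}.
\end{equation}
The trace anomaly enters through an effective radius,
\begin{equation}
R_\tau^2=R^2+\frac2{E_0}\int_0^\tau\!\dd\tau'\,\tau'^2\!\int\!\dd^2x\,\Theta_+ .
\label{Rtau}
\end{equation}

\emph{Result 1.} Under (A)--(C) the entropy $S=\tau\int\dd^2x\,\sigma$ obeys, for every $\tau$ and every length $\ell>0$,
\begin{equation}
S(\tau)\le B_\ell\equiv\frac43\Big[2\pi a\,\zeta\Big(\frac\tau\ell\Big)\Big]^{\frac14}
\Big[E_0\frac{\ell^2+R_\tau^2}{2\ell}\Big]^{\frac34},
\label{main}
\end{equation}
where
\begin{equation}
\zeta(t)=\begin{cases}
\arctan t+\dfrac{t}{1+t^2}, & t\le1,\\[2mm]
\ln t+\dfrac\pi4+\dfrac1{2t}-\dfrac{(t-1)^2}{2t^2}, & t\ge1 .
\end{cases}
\label{zeta}
\end{equation}

The derivation rests on a weighted energy that can grow only through $\Theta$. For a boost-invariant causal vector field $Y$ let $H[Y]=\tau\int\dd^2x\,Y\cdot q$. If $T^{\mu\nu}\nabla_\mu Y_\nu\le f$ with $f\ge0$, then, in time-integrated form,
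\begin{equation}
\frac{\dd H[Y]}{\dd\tau}\le\tau\int\dd^2x\,f .
\label{balance}
\end{equation}
To see this, integrate the divergence of the current $T^{\mu\nu}Y_\nu$ over the shrinking disk $r<L-\tau$. The current is causal by (A), so it can only leave through the edge. Then let $L\to\infty$. For example, $Y=n$ has divergence $-P_L/\tau\le0$, so the energy never exceeds $E_0$.

Now put $t=\tau/\ell$ and
\begin{equation}
\begin{aligned}
K&=\frac{(\ell^2+\tau^2+r^2)\,\partial_\tau+2\tau r\,\partial_r}{2\ell},\\
\xi&=\sinh\rho=\frac{\tau^2-r^2-\ell^2}{2\ell\tau}.
\end{aligned}
\end{equation}
The unit vector $u=K/|K|$ is Gubser's velocity profile \cite{Gubser}, and $\rho$ is the de Sitter time of Ref.~\cite{GY}. They serve only as weights; the matter need not follow this flow. Direct calculation gives
\begin{equation}
\begin{gathered}
|K|=\tau\cosh\rho,\qquad K^\tau=\tau(t-\xi),\\
\partial_\mu\xi=K_\mu/\tau^2,\qquad
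\nabla_{(\mu}K_{\nu)}=t\,g_{\mu\nu}+\xi\,\hat z_\mu\hat z_\nu .
\end{gathered}
\label{geom}
\end{equation}
For $\beta=h(\xi)K$ and $\varepsilon=T(u,u)$ it follows that
\begin{equation}
T^{\mu\nu}\nabla_\mu\beta_\nu=h\,(t\Theta+\xi P_L)+(1+\xi^2)\,h'\varepsilon .
\label{source}
\end{equation}
A constant $h$ fails, because $\xi P_L$ has the wrong sign where $\xi>0$. We choose instead
\begin{equation}
h=1\quad(\xi\le0),\qquad h=1/\cosh\rho\quad(\xi\ge0).
\label{h}
\end{equation}
Besides $ht\Theta$, the right side of Eq.~(\ref{source}) is then $\xi P_L$ for $\xi<0$ and $h\xi(P_L-\varepsilon)$ for $\xi>0$. Neither term is positive, since (B) gives $P_L\ge0$ and (A) gives $|P_L|\le\varepsilon$. Hence $H\equiv H[\beta]$ satisfies
\begin{equation}
\frac{\dd H}{\dd\tau}\le\frac{\tau^2}{\ell}\int\dd^2x\,h\,\Theta_+,\qquad
H(0)=E_0\frac{\ell^2+R^2}{2\ell}.
\label{mono}
\end{equation}
As $h\le1$, we obtain $H(\tau)\le E_0(\ell^2+R_\tau^2)/2\ell$.

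Next we apply Eq.~(\ref{gibbs}) to the vector $b\beta$, with a constant $b>0$, and integrate. This gives $S\le bH+aZ/3b^3$, where $Z=\tau\int\dd^2x\,\beta^\tau/|\beta|^4$. The best choice, $b^4=aZ/H$, yields
\begin{equation}
S\le\tfrac43\,(aZ)^{1/4}H^{3/4}.
\label{SHZ}
\end{equation}
At fixed $\tau$ the area element is $2\pi\ell\tau\,|\dd\xi|$, and $\rho=\ln t$ on the axis. Equation~(\ref{geom}) therefore gives
\begin{equation}
\frac Z{2\pi}=\int_{-\infty}^{\ln t}\dd\rho\;\frac{1-t^{-1}\sinh\rho}{(h\cosh\rho)^3}.
\label{Z}
\end{equation}
For the weight (\ref{h}) this elementary integral is $\zeta(t)$, which proves Result~1.

The derivative $\zeta'$ equals $2/(1+t^2)^2$ for $t\le1$ and $t^{-1}-\frac32t^{-2}+t^{-3}$ for $t\ge1$. It is continuous, positive and decreasing, so $\zeta$ is concave and $\zeta\le2t$. The choices $\ell=\sqrt2R_\tau$ and $\ell=R_\tau$ give two simple forms, both valid at all times:
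\begin{align}
S^4&\le\frac{32\pi}{3}\,aE_0^3R_\tau^2\,\tau,\label{early}\\
S^4&\le\frac{512\pi}{81}\,a\,(E_0R_\tau)^3\,\zeta(\tau/R_\tau).\label{late}
\end{align}

The constant rate in Ref.~\cite{PV} was motivated by longitudinal strings, whose pressure is negative. Their high-energy counterpart is the Glasma \cite{LM}, a classical gauge field with $\Theta=0$ that obeys (A) but not (B). The same method covers it.

\emph{Result 2.} Assume (A), (C) and $\Theta=0$. Let $T^{\tau\tau}$ tend to a finite profile $e_0(\mathbf{x})$ as $\tau\to0$, together with its moments up to fourth order. Then for all $\tau$ and $\ell$
\begin{gather}
S(\tau)\le\Gamma_\ell\,\min\Big\{\tau,\ \ell\,\big[\tfrac5{32}\zeta(\tau/\ell)\big]^{1/4}\Big\},\label{rate}\\
\Gamma_\ell=\frac43\Big(\frac{\pi a}{5\ell^{10}}\Big)^{\frac14}
\Big[\int\dd^2x\,(\ell^2+r^2)^2e_0\Big]^{\frac34}.\nonumber
\end{gather}

For the proof we change the weight to $h=\cosh\rho$ where $\xi\le0$. There Eq.~(\ref{source}) becomes $h\xi(P_L+\varepsilon)$, which is non-positive by (A) alone. So $H$ stays below its initial value $\int\dd^2x\,(\ell^2+r^2)^2e_0/4\ell^2$. The new weight is larger than the old one, so $Z\le2\pi\zeta(t)$. For $t\le1$ the $t$ derivative of Eq.~(\ref{Z}) is now $\frac{128}5t^3/(1+t^2)^5$, which gives $Z\le\frac{64\pi}5t^4$. For $t\ge1$ the same inequality follows from $Z\le4\pi t$. Inserting the two estimates of $Z$ in Eq.~(\ref{SHZ}) gives Eq.~(\ref{rate}).

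The mean rate $S/\tau$ thus has a ceiling $\Gamma_\ell$ fixed by the initial state. Beyond a time of the order of the transverse size it must fall, at least as fast as $\tau^{-1}\ln^{1/4}\tau$.

\section{The trace anomaly and the limit on hadron multiplicity}

Causality allows the fireball to fill a volume of order $\tau^3$, and radiation of energy $E_0$ in that volume could carry an entropy of order $(E_0\tau)^{3/4}$. Result~1 shows that conformal matter cannot use this volume, because $R_\tau=R$ however far it spreads. If $\tau\int\dd^2x\,\Theta_+\le\delta E_0$ at all times, then $R_\tau^2\le R^2+\delta\tau^2$. The transverse directions therefore open up with a speed of at most $\sqrt\delta$. The value $\delta=1$ is always admissible, since (B) implies $\Theta\le T^{\tau\tau}$, and it restores the three-dimensional law.

QCD matter is nearly conformal at first, but it ends as massive hadrons. To follow it to the end we need one local property of the anomaly. Let $e$ be the energy density in the local rest frame, $P_{\max}$ the largest principal pressure, and $e_*=e-P_{\max}$. For a single lightlike stream, which has no rest frame, we set $e_*=0$.

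(D) There is a non-negative, non-decreasing, concave function $\theta$ such that
\begin{equation}
\Theta\le\theta(e_*),\qquad\int^\infty\frac{\theta(x)}{x^2}\,\dd x<\infty .
\end{equation}

A bag model has constant $\theta$, and an anomaly proportional to $T^2$ has $\theta\propto\sqrt x$. The perturbative behavior $\Theta/e\propto\alpha_s^2$ corresponds to $\theta\propto x/\ln^2x$ at large $x$, for which the integral still converges. By concavity $\theta(x)/x$ does not increase. For any density $e_c$ with $\theta(e_c)<e_c$ we can therefore define the finite constant
\begin{equation}
G=G(e_c)=\exp\int_{e_c}^\infty\frac{\theta(x)\,\dd x}{x\,[x-\theta(x)]} .
\end{equation}

\emph{Result 3.} Assume (A), (B) and (D). Let the matter start inside $r\le R_0$ and end as a gas of free particles with masses $m_i$. Then its final rest mass $M=\sum_im_i\,\dd N_i/\dd y$ obeys
\begin{equation}
M\le(GE_0R_0)^{3/4}\Big[\pi e_c\big(2+\tfrac14\ln_+X\big)\Big]^{1/4},
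\label{mult}
\end{equation}
where $X=GE_0/(\pi e_cR_0^3)$ and $\ln_+=\max(\ln,0)$. The number of hadrons per unit rapidity is at most $M/m_\pi$.

This statement involves neither entropy nor a freeze-out time. We prove it in two steps, with the weight (\ref{h}) and $\ell=R_0$, so that $H(0)\le E_0R_0$.

The first step shows that $H$ grows by at most the factor $G$ up to a late time $\tau_1$. By (A) the matter stays inside $r\le\ell+\tau$. Let $V=\tau\int\dd^2x\,h$ over this disk, and let $\langle\cdot\rangle$ be the average with the same weight. Explicitly,
\begin{equation}
V=\pi\ell^3\times\begin{cases}t\,(1+t)^2,&t\le1,\\ 2t^2\,(1+t^{-1}+\ln t),&t\ge1.\end{cases}
\end{equation}
In the local rest frame one has $T(K,n)\ge e_*K^0n^0\ge\frac12e_*K\cdot n$. Also $K\cdot n\ge\ell(1+t^2)/2$. Hence
\begin{equation}
H\ge\Omega\,\langle e_*\rangle,\qquad\Omega\equiv\tfrac14\ell\,(1+t^2)\,V .
\end{equation}
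Equation~(\ref{mono}), condition (D) and Jensen's inequality now give $\dd H/\dd\tau\le tV\theta(H/\Omega)$.

The slope $\dd\ln V/\dd\ln t$ is at least 1 for $t\le1$ and at least 2 for $t\ge1$. It is thus never below $2t^2/(1+t^2)$, which means that $\dd\Omega/\dd\tau\ge tV$. We arrive at
\begin{equation}
\frac{\dd H}{\dd\Omega}\le\theta\Big(\frac H\Omega\Big).
\end{equation}
The corresponding equality is solved by the curve $\bar H=G(x)E_0R_0$, $\Omega=\bar H/x$, with $x$ running from $\infty$ down to $e_c$. It starts from $\bar H=E_0R_0$ at $\Omega=0$. Since $\theta$ is locally Lipschitz for $x>0$, the comparison theorem gives $H\le\bar H$. (To avoid the singular point $\Omega=0$, start the curve slightly higher and remove the shift at the end.) Therefore
\begin{equation}
H(\tau_1)\le GE_0R_0\quad\text{when}\quad\Omega(\tau_1)=\frac{GE_0R_0}{e_c}.
\label{step1}
\end{equation}

The second step shows that, for any $\tau_1$ and whatever happens afterwards,
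\begin{equation}
M\le H(\tau_1)/\tau_1 .
\label{step2}
\end{equation}
At $\tau_1$ define a unit vector $w=\cosh\chi\,\partial_\tau+\sinh\chi\,\partial_r$ by taking $w=u$ for $r\le\tau_1$ and keeping $\chi$ constant for $r\ge\tau_1$. In the inner region $\tanh\chi=2\tau_1r/(\ell^2+\tau_1^2+r^2)$, so $\chi$ vanishes on the axis and never decreases with $r$.

The vector $\beta-\tau_1w$ is causal or zero. For $r\le\tau_1$ this holds because $|\beta|\ge\tau_1$. For $r\ge\tau_1$ it holds because $\beta=K$ there, and both combinations $K^\tau\pm K^r=[\ell^2+(\tau_1\pm r)^2]/2\ell$ increase with $r$. By (A), $H[w]\le H/\tau_1$ at time $\tau_1$.

We continue $\chi$ as a constant along the straight lines $\dd r/\dd\tau=\tanh\chi$. These lines do not cross and they fill $\tau\ge\tau_1$, so $\partial_r\chi\ge0$ throughout. Let $\hat m=\sinh\chi\,\partial_\tau+\cosh\chi\,\partial_r$, and let $\hat\phi$ be the azimuthal unit vector. Then
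\begin{equation}
\begin{aligned}
T^{\mu\nu}\nabla_\mu w_\nu={}&-\frac{\partial_r\chi}{\cosh\chi}\,T(\hat m,\hat m)\\
&-\frac{\sinh\chi}{r}\,T(\hat\phi,\hat\phi)-\frac{\cosh\chi}{\tau}\,P_L .
\end{aligned}
\end{equation}
This is non-positive by (B), for any value of $\Theta$. So $H[w]$ does not increase. In the final gas each particle contributes $p\cdot w\ge m_i$ to $H[w]$, and boost invariance gives $\dd N_i/\dd\eta_s=\dd N_i/\dd y$. This proves Eq.~(\ref{step2}). Physically, positive pressure cannot turn the energy of a diverging flow back into rest mass.

It remains to estimate $\tau_1$ from $\Omega(\tau_1)=\pi\ell^4X$. We have $\Omega=2\pi\ell^4$ at $t=1$, and
\begin{equation}
\pi\tau^4\le\Omega\le\pi\tau^4(2+\ln t)\qquad(t\ge1).
\end{equation}
For $X\ge2$ the lower estimate gives $1\le(\tau_1/\ell)^4\le X$. The upper one then gives $\tau_1^4\ge GE_0R_0/[\pi e_c(2+\frac14\ln X)]$. With Eqs.~(\ref{step1}) and (\ref{step2}) this is Eq.~(\ref{mult}). For $X<2$ the right side of Eq.~(\ref{mult}) is at least $GE_0(2/X)^{1/4}>E_0\ge M$. The proof is complete.

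\section{Discussion}

\subsection{On the optimality of the bounds}

Let $S_{\max}(\tau)$ be the supremum of $S(\tau)$ over all evolutions that obey (A)--(C) with $\Theta=0$, and whose initial energy and second moment are at most $E_0$ and $E_0R^2$. Initial transverse flow is allowed. Let $B=\min_\ell B_\ell$ and $\kappa=(27/32)^{1/4}\approx0.958$.

\emph{Result 4.} At all times $\kappa B\le S_{\max}\le B$. The equality $S_{\max}=B$ holds for
\begin{equation}
\frac\tau R\le\sqrt{\frac{3\pi+8}{3\pi+4}}\approx1.139 ,
\label{range}
\end{equation}
and
\begin{equation}
\frac{S_{\max}^4}{a\,(E_0R)^3}\simeq\frac{16\pi}3\times
\begin{cases}2\tau/R,&\tau\to0,\\ \ln(\tau/R),&\tau\to\infty .\end{cases}
\label{asym}
\end{equation}

We first build an evolution for given $\ell$, $b$ and final time $\tau$, working backwards, with $\beta$ given by Eq.~(\ref{h}). On the part of the final surface with $\xi\le0$, let $q$ be that of the ideal conformal fluid with inverse-temperature vector $b\beta$. On the part with $\xi>0$, let $q=\varepsilon u^\tau u$ with $\varepsilon=a/|b\beta|^4$. In both parts $\beta\cdot q=ab^{-4}\beta^\tau/|\beta|^4$, so $H=aZ/b^4$.

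In the region $\xi>0$ we take $T^{\mu\nu}=\varepsilon(u^\mu u^\nu+\hat z^\mu\hat z^\nu)$, which describes two massless beams along $u\pm\hat z$. Equation~(\ref{geom}) gives $\nabla_uu=-(n-u^\tau u)/\tau$, while $\nabla_{\hat z}\hat z=n/\tau$. Conservation therefore reduces to $\nabla_\mu(\tau\varepsilon u^\mu)=0$. This fixes $\varepsilon$ along the lines of $u$, back to the spacelike surface $\xi=0$.

On that surface, and on the final surface where $\xi\le0$, the energy-momentum flux is a timelike vector in the $(\tau,r)$ plane. We split it into two null vectors. We assign these to massless streams moving radially inwards and outwards, and let them stream freely back to $\tau=0$, through the axis if necessary. These streams have $P_L=0$.

The resulting tensor obeys (A) and (B), has $\Theta=0$, and makes Eq.~(\ref{source}) vanish everywhere. So $H$ is conserved. The beams carry no entropy, and at the final time we let them thermalize at fixed $q$.

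Where $\xi\le0$, thermalization saturates Eq.~(\ref{gibbs}). Where $\xi>0$, let $v$ be the velocity of $u$. The velocity $v'$ and energy density $e'$ of the thermalized fluid follow from matching $q$:
\begin{equation}
v=\frac{4v'}{3+v'^2},\qquad\frac{\varepsilon}{e'}=\frac{9-v'^2}{3(3+v'^2)}.
\end{equation}
Its entropy density, divided by the right side of Eq.~(\ref{gibbs}) for $b\beta$, is
\begin{equation}
\Big(\frac{e'}\varepsilon\Big)^{\frac34}\sqrt{\frac{1-v^2}{1-v'^2}}
=\Big(\frac{27}{27+6v'^2-v'^4}\Big)^{\frac14}\ge\kappa .
\end{equation}
The example thus has $S\ge\kappa B_\ell$, with $B_\ell$ evaluated for its own energy and radius. If $\tau\le\ell$ there is no region $\xi>0$, and $S=B_\ell$.

In the latter case $\ell$ must minimize $B_\ell$, since Result~1 holds for every length. Any minimizer satisfies
\begin{equation}
3\,\frac{\ell^2-R^2}{\ell^2+R^2}=\nu(t)\equiv\frac{t\zeta'(t)}{\zeta(t)}\in(0,1].
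\label{stat}
\end{equation}
The example therefore has $\tau/R=t\sqrt{(3+\nu)/(3-\nu)}$. Since $\nu(1)=2/(\pi+2)$, the values $0<t\le1$ cover the range (\ref{range}). The energy is adjusted through $b$. This proves $S_{\max}=B$ in that range, and $\zeta\simeq2t$ gives the first line of Eq.~(\ref{asym}).

For general $\tau$, note that (A)--(C) and $\Theta=0$ are preserved by convex combinations of pairs $(T^{\mu\nu},\sigma)$. Hence $S_{\max}$ is a concave, non-decreasing function of $E_0$ and $I=E_0R^2$. At the point considered it has a supporting plane with slopes $c_E,c_I\ge0$.

Both slopes are positive. If $c_I=0$, the entropy would be bounded in terms of $E_0$ alone, which the examples with $H=\ell E_0/2$ and $\ell\to\infty$ contradict. The examples with $H=I/2\ell$ and $\ell\to0$ exclude $c_E=0$ in the same way. Now take $\ell^2=c_E/c_I$ and the example with $H=(\ell^2E_0+I)/2\ell$. Its energy and second moment lie on the same level line of the supporting plane as $(E_0,I)$. Therefore $S_{\max}\ge\kappa B_\ell\ge\kappa B$.

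For the upper limit at late times we set $\ell=R$ and use $\tilde\beta=(2\beta+D)/3$, where $D=\tau\partial_\tau+r\partial_r$. Since $\nabla_\mu D_\nu=g_{\mu\nu}$, the added term has no source when $\Theta=0$. The vectors $K\pm D$ are causal, and $D$ is timelike where $\xi>0$. It follows that $\tilde\beta-\beta/3$ is causal everywhere, and that $\beta-\tilde\beta$ is causal for $\tau<\ell$. Thus $H[\tilde\beta]\le E_0R$ at all times, and Eq.~(\ref{SHZ}) holds with the corresponding $\tilde Z$.

Because $\beta^\tau/|\beta|^4\propto\int\dd^3p\,e^{-\beta\cdot p}$ for massless $p$, the integrand of $\tilde Z$ is at most 27 times that of $Z$. For fixed large $N$, only the region $N\ell<\tau-r<\tau/N$ makes an unbounded contribution to $Z$ as $\tau\to\infty$. There, up to relative errors $O(1/N)$, the components $\beta^\pm=\beta^\tau\pm\beta^r$ are
\begin{equation}
\beta^-=\frac{\tau-r}2,\qquad\beta^+=\frac{2\tau^2}{\tau-r},
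\end{equation}
so that $\tilde\beta^-=\frac43\beta^-$ and $\tilde\beta^+=\frac23\beta^+$. The integrand is $1/[2(\beta^-)^2\beta^+]$. Letting $\tau\to\infty$ and then $N\to\infty$ gives $\tilde Z/Z\to27/32$, that is, $S_{\max}\le[\kappa+o(1)]B_R$. Equation~(\ref{stat}) confines the best $\ell$ to $(R,\sqrt2R]$, so $B/B_R\to1$. The upper and lower limits agree, which completes the proof of Result~4.

The constant in Result~2 cannot be lowered either. For $e_0\propto(\ell^2+r^2)^{-8}$ one finds $\Gamma_\ell=\frac43a^{1/4}\int\dd^2x\,e_0^{3/4}$. A longitudinal electric field with this initial profile, evolved with Maxwell's equations and thermalized at time $\tau$, reaches this value of $S/\tau$ as $\tau\to0$.

Finally, the exponent in Result~3 is optimal. Suppose that (D) admits cold hadronic matter of some density $e_1$, so that $\theta(x)\ge x$ for $x\le e_1$. At a time $\tau_1\gg R_0$, fill the ring $v\tau_1\le r\le v\tau_1+R_0/2$ with such matter, moving outwards with velocity $v$ and Lorentz factor $\gamma=2\tau_1/R_0$. Afterwards it simply dilutes. Its flux $q$ equals that of two massless streams with velocities $v\hat r\pm\hat\phi/\gamma$. We let the hadrons be created from these streams, which trace back into $r\le R_0$ at $\tau=0$. Then $E_0\simeq4\pi e_1\tau_1^4/R_0$ and
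\begin{equation}
M=E_0/\gamma\simeq(\pi e_1/4)^{1/4}(E_0R_0)^{3/4}.
\label{example}
\end{equation}
We have not determined whether the logarithm in Eq.~(\ref{mult}) is needed.

\subsection{On the excitation function and the measured entropy}

Suppose that $E_0\propto\snn^{\,\lambda}$ with $\lambda>0$, and that $R_0$ grows at most logarithmically. Up to logarithms, Result~3 limits the multiplicity to $\snn^{\,3\lambda/4}$, and Eq.~(\ref{example}) attains this power. A multiplicity proportional to the deposited energy, as in Pomeranchuk's model \cite{Pom} and the low-energy regime of Ref.~\cite{PV}, is therefore impossible at high energy under our assumptions. The law $\snn^{1/3}$ is a guaranteed ceiling precisely when $\lambda\le4/9$. For $\lambda=1$, the growth of dissipated energy assumed in Ref.~\cite{PV}, the limiting exponent is $3/4$. Conversely, the measured exponent $0.31$ can persist indefinitely only if $\lambda\ge0.41$.

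These are asymptotic statements. Equation~(\ref{mult}) improves on $M\le E_0$ only for $X>G^4(2+\frac14\ln X)$, which we do not expect to hold at the LHC.

Result~1 is informative at present energies. For any lifetime $\tau\le10R_\tau$, Eq.~(\ref{late}) gives
\begin{equation}
\dd S/\dd y\le5.4\,(E_0R_\tau)^{3/4}.
\end{equation}
Reference~\cite{HMR} finds $\dd S/\dd y=11335\pm1188$ in 0--10\% Pb-Pb collisions at 2.76~TeV, and $135.7\pm17.9$ in high-multiplicity $pp$ collisions at 7~TeV. The central values require $E_0R_\tau\ge5.3$~TeV\,fm and $14$~GeV\,fm, for any viscosity. Allowing a ten times longer lifetime lowers these limits by only 18\%.

As an illustration for Pb-Pb, take $R_\tau=4$~fm, $\tau=10$~fm, and $E_0$ two to three times the measured $\dd E_T/\dd y\approx1.9$~TeV \cite{GMS,HMR}. Equation~(\ref{late}) then gives a ceiling of $(2.2\text{--}3.0)\times10^4$. With these inputs the observed entropy is 40--50\% of the ceiling.

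\subsection{On earlier estimates and bounds}

The models of Fermi and Landau \cite{Fermi,Landau} give $S\propto E^{3/4}V^{1/4}$ for an assumed thermalization volume $V$, with no entropy added later. Equation~(\ref{late}) has the same form with $V=2\pi\zeta R_\tau^3$. Here the volume is derived, and all later dissipation is included.

Giacalone, Mazeliauskas and Schlichting \cite{GMS} obtain an entropy per unit area $\frac43C_\infty^{3/4}(4\pi a\,\eta/s)^{1/3}(e\tau)_0^{2/3}$, where $C_\infty$ is a constant of the attractor. Other early-time behaviors are treated in Ref.~\cite{JKMS}, and viscous entropy production was used to limit $\eta/s$ in Ref.~\cite{DMN}. Where the attractor formula applies, it predicts a value and so says more than a bound. It neglects transverse expansion, however, and grows without limit with $\eta/s$. Transverse expansion has been studied within particular kinetic models \cite{ASW,Taghavi}. Result~1 holds for every collision term and opacity, including small systems that never equilibrate. Holographic trapped surfaces \cite{GPY} bound the entropy from below.

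Several ingredients of our method are known. Energy conditions were applied to transversely uniform flow by Janik and Peschanski \cite{JP}. The vector $K$ is Morawetz's conformal multiplier \cite{Morawetz} in the $(\tau,\mathbf{x})$ space. Bounding the entropy of an unconfined gas by its conserved moments is Levermore's characterization of global Maxwellians, described in Ref.~\cite{BGGL}, which is the closest precedent we know. That argument does not carry over directly, because longitudinal work destroys the conservation of the moments. What we add is the weight (\ref{h}) that restores monotonicity, the control of the anomaly and of the final rest mass, and the matching examples.

\subsection{On the range of validity}

Conditions (A)--(D) are hypotheses about the matter, and we have not derived them from QCD. Strongly coupled holographic plasmas can violate the dominant energy condition for a short time \cite{Rougemont}. Condition (D) extends an equilibrium property to states out of equilibrium. If (A) or (B) fails only before some time $\tau_0$, Eq.~(\ref{SHZ}) still applies, with Eq.~(\ref{mono}) integrated from $H(\tau_0)$.

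Our extremal evolutions use finely tuned scattering. They show that the bounds cannot be improved beyond the stated margins without further dynamical input, and we do not claim that QCD realizes them. Because they thermalize suddenly, they also show that (A)--(C) place no limit on the instantaneous $\dd S/\dd\tau$. The general law sought in Ref.~\cite{PV} holds, within these assumptions, for the accumulated entropy and its mean rate.

\end{document}
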